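\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Cavity bounds for quantum Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cavity mean-field theory of Ioffe and M\'ezard computes the ground-state magnetization of a spin in a quantum Ising ferromagnet from the magnetizations that its neighbours would have in its absence. We prove that this recursion is a lower bound on every graph, for arbitrary ferromagnetic couplings and fields. It follows that the susceptibility dominates the generating function of self-avoiding walks, which reverses Fisher's classical inequality. On a transitive graph with degree $\Delta$, connective constant $\mu$ and unit couplings, the spontaneous magnetization $M$ in a transverse field $h$ satisfies $1-h^2/\mu^2\le M^2\le(1-h^2/\Delta^2)_+$. We also obtain the Curie--Weiss limit uniformly over translation-invariant interactions in all dimensions, and order in random fields under the Ioffe--M\'ezard criterion.
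\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the ground state of the \textit{quantum Ising ferromagnet}, whose Hamiltonian on a finite set of sites $\Lambda$ is
\begin{equation}\label{ham}
H_\Lambda=-\sum_{\{x,y\}\subset\Lambda}J_{xy}Z_xZ_y-\sum_{x\in\Lambda}b_xZ_x-\sum_{x\in\Lambda}h_xX_x .
\end{equation}
Here $X_x$ and $Z_x$ are Pauli matrices, $J_{xy}\ge0$, $b_x\ge0$ and $h_x>0$. Write $m_x^\Lambda$ for the ground-state expectation of $Z_x$. A single spin has magnetization $f(b/h)$, where
\[
f(u)=\frac{u}{\sqrt{1+u^2}} .
\]
In their theory of the superconductor--insulator transition, Ioffe and M\'ezard \cite{IM} and Feigel'man, Ioffe and M\'ezard \cite{FIM} treated \eqref{ham} on a tree by means of the recursion
\begin{equation}\label{cmf}
m_z^\Lambda\approx f\bigg(\frac{b_z+\sum_{a\in\Lambda\setminus z}J_{za}\,m_a^{\Lambda\setminus z}}{h_z}\bigg),
\end{equation}
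known as the \textit{cavity mean-field approximation}. Its linearization is a sum over paths, and their predictions come from the resulting directed polymer. Even on a tree, \eqref{cmf} is only an approximation. The exact cavity equations act on laws of spin trajectories in imaginary time \cite{KRSZ,MW}, and \eqref{cmf} replaces each law by one number. Dimitrova and M\'ezard \cite{DM} tested it and found that it reproduces exact results for chains. We know of no earlier rigorous relation between \eqref{cmf} and the true magnetization on a branching graph.

Our main result determines this relation: \eqref{cmf} holds with ``$\ge$'' on every graph, with or without cycles, and for all values of the parameters. There is no error term, and equality holds at the end of a chain.

The direction of the inequality is the opposite of the classical one. Fisher \cite{Fisher} proved that the correlations of the classical Ising model are bounded \textit{above} by a sum over self-avoiding walks, so that the connective constant $\mu$ certifies disorder. For the quantum ground state we find that such a sum is a \textit{lower} bound, so that $\mu$ certifies order. With coupling $J$ on the edges of a transitive graph, the critical field satisfies $h_c\ge\mu J$.

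We treat finite and infinite systems in turn. Section \ref{sec:finite} contains the cavity inequality, a companion upper bound, and the comparison with self-avoiding walks. The essential step is that $h_zm_z/\sqrt{1-m_z^2}$ is non-increasing in $h_z$. In Section \ref{sec:infinite} we iterate the inequality and bound the spontaneous magnetization in terms of flows on the tree of self-avoiding walks. This gives explicit two-sided bounds on transitive graphs. It also shows that Curie--Weiss theory becomes exact for any translation-invariant interaction on $\Z^d$ whose individual couplings are small compared with their sum, uniformly in the interaction and in $d\ge1$. Criteria for order in random fields follow as corollaries.

The critical point and the boundary magnetization of a chain were found by Pfeuty \cite{Pfeuty} and Peschel \cite{Peschel}, using free fermions. Beyond chains, order has been proved by percolation methods \cite{AKN}, which allow disorder but lose constant factors, and by infrared bounds \cite{DLS,Bjornberg}, which need reflection positivity. For a recent sharpening of the classical infrared bound, see Qiu \cite{Qiu}. The transition on $\Z^d$ is sharp \cite{BG,CI}, and the complete graph was treated in \cite{CCIL}. Classical mean-field limits are known for Kac interactions \cite{CP} and for reflection positive ones \cite{BCC}.

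Our results have two limitations. They concern zero temperature only. Also, they do not determine $h_c$ on a fixed branching graph, where numerical work indicates that $h_c>\mu J$ (see Example \ref{ex:lattices}). In particular, we prove that the Ioffe--M\'ezard criterion is sufficient for order, and we do not claim that it is necessary.

\subsection{Basic notions and notation for quantum spins}\label{ss:basic}

The operator \eqref{ham} acts on the real space $\mathcal H_\Lambda=\bigotimes_{x\in\Lambda}\R^2$. Each factor has a basis $|+\ra,|-\ra$, with $Z|\pm\ra=\pm|\pm\ra$ and $X|\pm\ra=|\mp\ra$. We put $Y=XZ$. This matrix is real and antisymmetric, and
\begin{equation}\label{comm}
[X,Z]=2Y,\qquad [X,Y]=2Z,\qquad [Z,Y]=-2X.
\end{equation}
We set $J_{xx}=0$. When sites are removed from $\Lambda$, the remaining couplings and fields keep their values. For the empty set, $H_\emptyset=0$ on $\R$.

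The matrix $H_\Lambda$ is irreducible, and its off-diagonal entries are non-positive. By the Perron--Frobenius theorem its lowest eigenvalue $E$ is simple, with a strictly positive unit eigenvector $\psi$ that depends analytically on the parameters. We write $\la A\ra=\la\psi,A\psi\ra$. Thus $m_x^\Lambda=\la Z_x\ra\in(-1,1)$. For every operator $A$,
\begin{equation}\label{stat}
\la[H_\Lambda,A]\ra=0 .
\end{equation}
For $t\ge0$ let
\[
\la A,B\ra_t=\la\psi,Ae^{-t(H_\Lambda-E)}B\psi\ra,\qquad \la A;B\ra_t=\la A,B\ra_t-\la A\ra\la B\ra .
\]
If $A$ and $B$ are symmetric and $H_\Lambda$ is replaced by $H_\Lambda-sB$, then first-order perturbation theory gives
\begin{equation}\label{duhamel}
\frac{d}{ds}\Big|_{s=0}\la A\ra=2\int_0^\infty\la A;B\ra_t\,dt .
\end{equation}
Finally, if $\Gamma_1,\dots,\Gamma_n$ are symmetric, anticommute pairwise and square to the identity, then
\begin{equation}\label{anti}
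\sum_i\la\Gamma_i\ra^2\le1 .
\end{equation}
Indeed, $\sum_i\alpha_i\Gamma_i$ squares to the identity for every real unit vector $\alpha$.

A \textit{walk} will always be self-avoiding. It is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ of distinct sites for which
\[
J(\gamma):=\prod_{i=0}^{n-1}J_{\gamma_i\gamma_{i+1}}>0 .
\]
Its length is $|\gamma|=n$, and $\gamma|_k=(\gamma_0,\dots,\gamma_k)$. We write $\gamma a$ for the extension of $\gamma$ by the site $a$. Sums involving $\gamma a$ run over those $a$ for which $\gamma a$ is a walk.

\section{Finite quantum Ising ferromagnets}\label{sec:finite}

Fix a finite set $\Lambda$ and a site $z\in\Lambda$. We split the Hamiltonian as
\begin{equation}\label{split}
H_\Lambda=H_{\Lambda\setminus z}-Z_zF_z-h_zX_z,\qquad F_z=b_z+\sum_{a\in\Lambda\setminus z}J_{za}Z_a .
\end{equation}
The field $F_z$ can be averaged either in the absence or in the presence of the spin at $z$. This gives the two numbers
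\[
B_z^{\rm cav}=b_z+\sum_{a\in\Lambda\setminus z}J_{za}\,m_a^{\Lambda\setminus z},\qquad
B_z=b_z+\sum_{a\in\Lambda\setminus z}J_{za}\,m_a^{\Lambda}.
\]

\subsection{Cavity inequalities and self-avoiding walks}

\begin{theorem}\textbf{(Cavity inequality)}\label{th:cavity}
For all $J_{xy}\ge0$, $b_x\ge0$ and $h_x>0$,
\begin{equation}\label{cavity}
f\Big(\frac{B_z^{\rm cav}}{h_z}\Big)\le m_z^\Lambda\le f\Big(\frac{B_z}{h_z}\Big).
\end{equation}
\end{theorem}

The upper bound is a mean-field inequality of a familiar kind; the classical one is due to Thompson \cite{Thompson}. The lower bound is the new assertion. Since it refers to a smaller system, it can be iterated.

\begin{corol}\textbf{(Recursion on walks)}\label{cor:rec}
For walks $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Lambda$ with $\gamma_0=z$, define $\widehat m(\gamma)$ by backward recursion on the length:
\begin{equation}\label{rec}
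\widehat m(\gamma)=f\bigg(\frac{b_{\gamma_n}+\sum_{a\in\Lambda}J_{\gamma_na}\,\widehat m(\gamma a)}{h_{\gamma_n}}\bigg).
\end{equation}
Then $m_z^\Lambda\ge\widehat m((z))$.
\end{corol}

On a tree, a walk from $z$ is determined by its last site, and \eqref{rec} is the recursion of \cite{IM,FIM}. On a general graph it runs over the tree of self-avoiding walks, which Weitz \cite{Weitz} used for classical spin systems.

\begin{corol}\textbf{(Susceptibility)}\label{cor:chi}
Let $\chi^\Lambda_{zx}=\partial m_z^\Lambda/\partial b_x$, evaluated at $b\equiv0$. Then
\begin{equation}\label{saw}
\chi^\Lambda_{zx}\ge\sum_{\gamma}\frac{J(\gamma)}{h_{\gamma_0}h_{\gamma_1}\cdots h_{\gamma_{|\gamma|}}},
\end{equation}
where the sum is over the walks in $\Lambda$ from $z$ to $x$.
\end{corol}

These three statements are proved in Appendix \ref{app:finite}. They rest on the lemmas below.

\subsection{Analytical properties of the magnetization}

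We use Ginibre's method of duplicate variables \cite{Ginibre}, in the form adapted to quantum spins in \cite{Gallavotti,BLU}. On $\mathcal H_\Lambda\otimes\mathcal H_\Lambda$ we write $A$ for $A\otimes1$ and $A'$ for $1\otimes A$. For the two spins at one site take the orthonormal basis
\[
e_{1},e_{2}=\frac{|{+}{+}\ra\pm|{-}{-}\ra}{\sqrt2},\qquad
e_{3},e_{4}=\frac{|{+}{-}\ra\pm|{-}{+}\ra}{\sqrt2}.
\]
A vector or an operator is called \textit{non-negative} if all its entries in the resulting product basis are non-negative. Set
\[
S_x=\frac{Z_x+Z_x'}2,\quad D_x=\frac{Z_x-Z_x'}2,\quad
P_x=\frac{X_x+X_x'}2,\quad Q_x=\frac{X_x'-X_x}2,\quad T_x=Z_xZ_x',
\]
and let $R_t=e^{-t(H_\Lambda+H_\Lambda'-2E)}$ and $\Psi=\psi\otimes\psi$. Expanding the product shows that
\begin{equation}\label{dup}
\la\Psi,(A-A')R_t(B-B')\Psi\ra=2\la A;B\ra_t .
\end{equation}

\begin{lemma}\textbf{(Positivity)}\label{lem:pos}
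The operators $S_x$, $D_x$, $P_x$, $Q_x$, $1-T_x$ and $R_t$, and the vector $\Psi$, are non-negative. Consequently,
\begin{equation}\label{griffiths}
m_x^\Lambda\ge0,\qquad \frac{\partial m_x^\Lambda}{\partial b_y}\ge0,\qquad
\la Z_aX_z\ra\le\la Z_a\ra\la X_z\ra\quad(a\ne z).
\end{equation}
\end{lemma}

\begin{proof}
At a single site,
\[
S:e_1\leftrightarrow e_2,\qquad D:e_3\leftrightarrow e_4,\qquad
P:e_1\leftrightarrow e_3,\qquad Q:e_2\leftrightarrow e_4,
\]
and each of these operators annihilates the other two basis vectors. Moreover, $T=\operatorname{diag}(1,1,-1,-1)$. The operator
\[
-(H_\Lambda+H'_\Lambda)=2\sum_{\{x,y\}}J_{xy}(S_xS_y+D_xD_y)+2\sum_xb_xS_x+2\sum_xh_xP_x
\]
is therefore non-negative, and so is $R_t$. Let $\Omega=\bigotimes_xe_1$. Then $\la\Psi,\Omega\ra=2^{-|\Lambda|/2}$, so $R_t\Omega\to2^{-|\Lambda|/2}\Psi$ as $t\to\infty$. Hence $\Psi$ is non-negative.

By \eqref{duhamel} and \eqref{dup},
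\begin{gather*}
m_x^\Lambda=\la\Psi,S_x\Psi\ra,\qquad
\frac{\partial m_x^\Lambda}{\partial b_y}=4\int_0^\infty\la\Psi,D_xR_tD_y\Psi\ra\,dt,\\
\la Z_a\ra\la X_z\ra-\la Z_aX_z\ra=2\la\Psi,D_aQ_z\Psi\ra .
\end{gather*}
This proves \eqref{griffiths}.
\end{proof}

The next lemma is the core of the paper. Its proof uses a continuous-time form of an inequality of Lebowitz \cite{Lebowitz}, whose right-hand side is a total derivative along the time line of $z$. Summing that inequality along a line is a device of Lebowitz and Pfister \cite{LP}, who applied it to the surface tension.

\begin{lemma}\textbf{(Monotonicity)}\label{lem:mon}
With all other parameters fixed, the function
\[
h_z\longmapsto\frac{h_z\,m_z^\Lambda}{\sqrt{1-(m_z^\Lambda)^2}}
\]
is non-increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We drop the indices $z$ and $\Lambda$. By \eqref{duhamel} and \eqref{dup},
\begin{equation}\label{step1}
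-\frac{\partial m}{\partial h}=-2\int_0^\infty\la Z;X\ra_t\,dt=4\int_0^\infty\la\Psi,DR_tQ\Psi\ra\,dt .
\end{equation}
Lemma \ref{lem:pos} gives $\la\Psi,DR_tQ(1-T)\Psi\ra\ge0$, that is,
\begin{equation}\label{step2}
\la\Psi,DR_tQ\Psi\ra\ge\la\Psi,DR_tQT\Psi\ra .
\end{equation}
We compute the right-hand side. We have $QT=\frac12(Z\otimes Y-Y\otimes Z)$, and $\la Y\ra=0$ because $Y$ is antisymmetric. Therefore,
\begin{equation}\label{step3}
\la\Psi,DR_tQT\Psi\ra=\tfrac12\big(\la Z,Z\ra_t\la Y\ra-\la Z,Y\ra_t\la Z\ra\big)=-\tfrac m2\la Z,Y\ra_t .
\end{equation}
Let $C(t)=\la Z,Z\ra_t$, so that $C(0)=1$ and $C(\infty)=m^2$. By \eqref{comm},
\[
(H-E)Z\psi=[H,Z]\psi=-2hY\psi ,
\]
and hence $C'(t)=2h\la Z,Y\ra_t$. Combining this with \eqref{step1}--\eqref{step3}, we obtain
\[
-h\frac{\partial m}{\partial h}\ge-m\int_0^\infty C'(t)\,dt=m(1-m^2).
\]
It follows that
\[
\frac{\partial}{\partial h}\,\frac{hm}{\sqrt{1-m^2}}=\frac{m(1-m^2)+h\,\partial m/\partial h}{(1-m^2)^{3/2}}\le0 .\qedhere
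\]
\end{proof}

\begin{lemma}\textbf{(Behavior in large fields)}\label{lem:limit}
\begin{itemize}
\item[(i)] As $h_z\to\infty$, the vector $\psi$ converges to the tensor product of $(|+\ra+|-\ra)/\sqrt2$ at $z$ with the ground state of $H_{\Lambda\setminus z}$.
\item[(ii)] As $b_z\to\infty$, it converges to the tensor product of $|+\ra$ at $z$ with the ground state of $H_{\Lambda\setminus z}-\sum_aJ_{za}Z_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H_\Lambda=A-sN$, where $(s,N)=(h_z,X_z)$ in (i) and $(s,N)=(b_z,Z_z)$ in (ii). The operator $A$ does not depend on $s$. Let $\alpha$ be the minimum of $\la\phi,A\phi\ra$ over unit vectors with $N\phi=\phi$. The variational principle gives
\[
\la A\ra+s\la1-N\ra\le\alpha .
\]
Since $1-N$ is positive semidefinite and $A$ is bounded, every limit point $\phi$ of $\psi$ satisfies $N\phi=\phi$ and $\la\phi,A\phi\ra=\alpha$. The compression of $A$ to $\{N\phi=\phi\}$ is $H_{\Lambda\setminus z}$ in case (i) and $H_{\Lambda\setminus z}-\sum_aJ_{za}Z_a$ in case (ii). Each has a simple lowest eigenvalue, and the sign of $\phi$ is fixed by the positivity of $\psi$.
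\end{proof}

\subsection{Equality for chains}

The following proposition shows that \eqref{cavity} cannot be improved in general. Formula \eqref{peschel} is the finite version of Peschel's formula \cite{Peschel}.

\begin{prop}\label{prop:chain}
Let $\Lambda=\{0,\dots,n\}$. Suppose that the only couplings are $J_i=J_{i,i+1}>0$ for $i<n$, and that the only longitudinal field is $b_n=:J_n>0$. Then the lower bound in \eqref{cavity} is an equality at $z=0$, and
\begin{equation}\label{peschel}
m_0^\Lambda=\bigg(\sum_{k=0}^{n+1}\prod_{i=0}^{k-1}\frac{h_i^2}{J_i^2}\bigg)^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Since $f(u)^{-2}=1+u^{-2}$, the recursion \eqref{rec} yields the right-hand side of \eqref{peschel}. Corollary \ref{cor:rec} thus gives ``$\ge$''.

For the converse let $\Gamma_k=X_0\cdots X_{k-1}Z_k$ for $0\le k\le n$, and $\Gamma_{n+1}=X_0\cdots X_n$. By \eqref{comm},
\[
[H_\Lambda,X_0\cdots X_{k-1}Y_k]=2J_k\Gamma_{k+1}-2h_k\Gamma_k,\qquad0\le k\le n .
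\]
Hence \eqref{stat} gives $\la\Gamma_k\ra=m_0^\Lambda\prod_{i<k}h_i/J_i$. The $\Gamma_k$ anticommute pairwise, so \eqref{anti} gives ``$\le$''. Applying \eqref{peschel} to both $\Lambda$ and $\Lambda\setminus0$ shows the equality in \eqref{cavity}.
\end{proof}

\section{Theory for an infinite graph}\label{sec:infinite}

We now pass to the infinite-volume limit, under the following assumption.
\begin{enumerate}
\item[\textbf{[A]}] The set of sites $V$ is countably infinite. The couplings satisfy $J_{xy}=J_{yx}\ge0$ and $\sum_yJ_{xy}<\infty$ for each $x$, and $h_x>0$ for each $x$.
\end{enumerate}

\subsection{Existence of the spontaneous magnetization}

For a finite set $\Lambda\subset V$, the plus boundary condition is the choice of fields
\begin{equation}\label{plus}
b_x=\sum_{y\notin\Lambda}J_{xy},\qquad x\in\Lambda .
\end{equation}
Denote the corresponding magnetization by $m_x^{\Lambda,+}$. Let $z\in\Lambda\setminus x$ and increase $b_z$ to infinity. By \eqref{griffiths} and Lemma \ref{lem:limit}(ii), we get $m_x^{\Lambda,+}\le m_x^{\Lambda\setminus z,+}$. The \textit{spontaneous magnetization}
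\[
M_x=\lim_{\Lambda\uparrow V}m_x^{\Lambda,+}=\inf_{\Lambda\ni x}m_x^{\Lambda,+}
\]
is therefore well defined and lies in $[0,1)$. By dominated convergence, the upper bound in \eqref{cavity} becomes
\begin{equation}\label{mfinf}
M_z\le f\Big(h_z^{-1}\sum_aJ_{za}M_a\Big).
\end{equation}

\subsection{Flows on self-avoiding walks}\label{ss:flows}

\begin{defi}
Fix $o\in V$. A \textit{unit flow from $o$} is a non-negative function $\theta$ on the walks starting at $o$ such that $\theta((o))=1$ and $\theta(\gamma)=\sum_a\theta(\gamma a)$ for every $\gamma$. We set
\[
r(\gamma)=\prod_{i=0}^{|\gamma|-1}\frac{h_{\gamma_i}}{J_{\gamma_i\gamma_{i+1}}},\qquad
\mathcal V(\theta)=\sup_{\gamma:\,\theta(\gamma)>0}\ \sum_{k=0}^{|\gamma|}\theta(\gamma|_k)^2\,r(\gamma|_k)^2 .
\]
\end{defi}

Potentials of this form were used by Pemantle and Peres \cite{PP} for concave recursions on trees, following the work of Lyons \cite{Lyons} on the classical Ising model. The recursion \eqref{rec} has exactly the form of their capacity recursion, so no constant is lost in the next theorem.

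\begin{theorem}\textbf{(Flow bound)}\label{th:flow}
Under \textbf{[A]}, every unit flow $\theta$ from $o$ satisfies $M_o\ge\mathcal V(\theta)^{-1/2}$.
\end{theorem}

\begin{proof}
Fix a finite set $\Lambda\ni o$, and use the fields \eqref{plus} of $\Lambda$ throughout. Call a walk from $o$ \textit{inner} if it lies in $\Lambda$, and \textit{terminal} if its last site, and no other, lies outside $\Lambda$. For an inner walk $\gamma$ of length $n$ put
\[
y(\gamma)=m_{\gamma_n}^{\Lambda\setminus\{\gamma_0,\dots,\gamma_{n-1}\}},
\]
and for a terminal walk put $y(\gamma)=1$. For inner $\gamma$, Theorem \ref{th:cavity} reads
\begin{equation}\label{yrec}
y(\gamma)\ge f\big(s(\gamma)/h_{\gamma_n}\big),\qquad s(\gamma):=\sum_aJ_{\gamma_na}\,y(\gamma a).
\end{equation}
Inner walks have bounded length, so backward induction shows that $y(\gamma)>0$ and $s(\gamma)>0$ whenever $\gamma$ is inner and $\theta(\gamma)>0$.

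For such a walk there is a site $a$ with $\theta(\gamma a)>0$ and
\[
J_{\gamma_na}\,y(\gamma a)\le\frac{\theta(\gamma a)}{\theta(\gamma)}\,s(\gamma).
\]
Otherwise, summing over the sites with $\theta(\gamma a)>0$ would give $s(\gamma)>s(\gamma)$. By \eqref{yrec} we have $y(\gamma)^{-2}\le1+h_{\gamma_n}^2/s(\gamma)^2$. Hence, for this $a$,
\[
\frac{\theta(\gamma)^2r(\gamma)^2}{y(\gamma)^2}\le\theta(\gamma)^2r(\gamma)^2+\frac{\theta(\gamma a)^2r(\gamma a)^2}{y(\gamma a)^2}.
\]
Start at $(o)$ and repeat this choice until a terminal walk is reached. Adding the inequalities gives $(m_o^{\Lambda,+})^{-2}\le\mathcal V(\theta)$. Now let $\Lambda\uparrow V$.
\end{proof}

By Proposition \ref{prop:chain}, the flow bound is an equality at the end of a half-line.

We call $J$ \textit{transitive} if it is invariant under a group of permutations that acts transitively on $V$. In this case let
\[
|J|=\sum_yJ_{oy},\qquad c_n=\sum_{\gamma_0=o,\ |\gamma|=n}J(\gamma),\qquad \mu(J)=\lim_{n\to\infty}c_n^{1/n}.
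\]
Because $c_{n+k}\le c_nc_k$, the limit exists and $\mu(J)^n\le c_n\le|J|^n$. If $J$ is the adjacency matrix of a graph $G$, then $|J|$ is its degree and $\mu(J)$ is its connective constant $\mu(G)$.

Two facts about walks are needed, and we prove them in Appendix \ref{app:walks}. The first is a weighted version of Furstenberg's theorem on subperiodic trees \cite{Furstenberg}; see \cite{GHP} for its use with self-avoiding walks.

\begin{lemma}\label{lem:flow}
If $J$ is transitive and $\mu(J)>0$, there is a unit flow from $o$ with $\theta(\gamma)\le J(\gamma)\,\mu(J)^{-|\gamma|}$ for all $\gamma$.
\end{lemma}

\begin{lemma}\label{lem:spread}
Let $p$ be a symmetric probability distribution on $\Z^d\setminus\{0\}$ with $\max p\le\varepsilon\le1/8$. Let $J_{xy}=p(y-x)$ and $k=\lfloor(8\varepsilon)^{-1/4}\rfloor$. Then $\mu(J)\ge(8k^2)^{-1/k}$.
\end{lemma}

\subsection{Order in homogeneous and random ferromagnets}

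If $J$ is transitive and $h_x\equiv h$, then $M_x=M(h)$ does not depend on $x$. Let $h_c=\sup\{h:M(h)>0\}$.

\begin{theorem}\textbf{(Transitive graphs)}\label{th:trans}
Let $J$ be transitive with $\mu(J)>0$. For every $h>0$,
\begin{equation}\label{twosided}
1-\frac{h^2}{\mu(J)^2}\le M(h)^2\le\Big(1-\frac{h^2}{|J|^2}\Big)_+ .
\end{equation}
In particular, $\mu(J)\le h_c\le|J|$.
\end{theorem}

\begin{proof}
For the lower bound we may assume $h<\mu(J)$. Since $r(\gamma)=h^{|\gamma|}/J(\gamma)$, the flow of Lemma \ref{lem:flow} satisfies
\[
\mathcal V(\theta)\le\sum_{k\ge0}\Big(\frac h{\mu(J)}\Big)^{2k}=\Big(1-\frac{h^2}{\mu(J)^2}\Big)^{-1},
\]
and Theorem \ref{th:flow} applies. For the upper bound we may assume $M>0$. Then \eqref{mfinf} gives $M/\sqrt{1-M^2}\le|J|M/h$, which is $M^2\le1-h^2/|J|^2$.
\end{proof}

\begin{theorem}\textbf{(Curie--Weiss limit)}\label{th:cw}
In the setting of Lemma \ref{lem:spread}, for every $d\ge1$ and $h>0$,
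\[
0\le(1-h^2)_+-M(h)^2\le\frac{2\log(8k^2)}{k},\qquad (8k^2)^{-1/k}\le h_c\le1 .
\]
Thus $M(h)\to\sqrt{(1-h^2)_+}$ and $h_c\to1$ as $\varepsilon\to0$, uniformly in $d$, $p$ and $h$.
\end{theorem}

\begin{proof}
Here $|J|=1$. Write $\mu=\mu(J)$. By \eqref{twosided}, the difference $(1-h^2)_+-M(h)^2$ is non-negative. It is at most $h^2(\mu^{-2}-1)$ if $h\le\mu$, and at most $(1-h^2)_+$ if $h>\mu$. In both cases it is at most $1-\mu^2\le-2\log\mu$. It remains to apply Lemma \ref{lem:spread}.
\end{proof}

\begin{remark}
No decay, regularity or reflection positivity of $p$ is assumed. The analogous statement for the classical model, with temperature in place of $h$, is false, since a finite-range chain is disordered at every positive temperature.
\end{remark}

We turn to random parameters. For $G=\Z$, the condition below is Pfeuty's exact criterion \cite{Pfeuty}.

\begin{corol}\textbf{(Random couplings and fields)}\label{cor:random}
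Let $G$ be an infinite, connected, locally finite transitive graph. Suppose that the couplings $(J_e)$ on its edges and the fields $(h_x)$ are two families of positive i.i.d.\ random variables with integrable logarithms. If
\[
\e\log h_x-\e\log J_e<\log\mu(G),
\]
then almost surely $M_x>0$ for all $x$.
\end{corol}

\begin{proof}
Fix $o$, write $\mu=\mu(G)$, and apply Lemma \ref{lem:flow} to the adjacency matrix of $G$. We obtain a non-random unit flow with $\theta(\gamma)\le\mu^{-|\gamma|}$. It defines a probability measure on infinite walks from $o$, which we also call $\theta$. For each infinite walk $\xi$, the strong law of large numbers shows that
\[
\Sigma(\xi)=\sum_{k\ge0}\mu^{-2k}\,r(\xi|_k)^2
\]
is finite almost surely. By Fubini's theorem, for almost every environment there is $L<\infty$ with $\theta(\Sigma\le L)\ge1/2$.

Let $\tilde\theta$ be $\theta$ conditioned on $\{\Sigma\le L\}$. Then $\tilde\theta(\gamma)\le2\mu^{-|\gamma|}$, and every walk with $\tilde\theta(\gamma)>0$ is an initial segment of some $\xi$ with $\Sigma(\xi)\le L$. Hence $\mathcal V(\tilde\theta)\le4L$, and $M_o>0$ by Theorem \ref{th:flow}.
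\end{proof}

On a tree the flow can be adapted to the environment. Let $\mathbb T_K$ be the tree with root $o$ in which every vertex has $K\ge2$ children. We use the following case of Theorem 1 of Lyons and Pemantle \cite{LyP}. Let $(A_v)_{v\ne o}$ be positive i.i.d.\ random variables with $K\min_{0\le s\le1}\e A_v^s>1$. Then almost surely there is a non-zero flow from $o$ to infinity whose value at each $v\ne o$ is at most $\prod_{o<u\le v}A_u$, the product being taken along the path from $o$ to $v$.

\begin{corol}\textbf{(The Ioffe--M\'ezard criterion)}\label{cor:IM}
On $\mathbb T_K$ let every edge have coupling $J>0$, and let the fields $h_x$ be positive and i.i.d. If
\begin{equation}\label{imcrit}
K\min_{0\le s\le1}\e\big[(J/h_x)^s\big]>1,
\end{equation}
then $M_o>0$ almost surely.
\end{corol}

\begin{proof}
Choose $\eta<1$ so close to $1$ that \eqref{imcrit} holds with $\eta J$ in place of $J$, and put $A_v=\eta J/h_v$. Normalizing the flow of Lyons and Pemantle, we get a unit flow $\theta$ and a random $L\in[1,\infty)$ such that
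\[
\theta(\gamma)\le L\prod_{i=1}^{|\gamma|}\frac{\eta J}{h_{\gamma_i}} .
\]
If $|\gamma|=n\ge1$, then
\[
\theta(\gamma)\,r(\gamma)\le\theta(\gamma|_{n-1})\,r(\gamma)\le L\,\eta^{n-1}h_o/J .
\]
So $\mathcal V(\theta)<\infty$, and Theorem \ref{th:flow} applies.
\end{proof}

\begin{example}[Uniform fields on the Bethe lattice]
In \cite{IM,FIM} the coupling is $J=g/K$, and the absolute values of the fields are uniform on $(0,1)$. Suppose that $g<K/\mathrm e$. The minimum of $KJ^s/(1-s)$ is attained at $1-s=1/\log(1/J)$ and equals $\mathrm e\,g\log(K/g)$. Thus \eqref{imcrit} becomes
\[
g\exp\Big(\frac1{\mathrm e\,g}\Big)<K .
\]
This is the ordered region predicted in those papers. By Corollary \ref{cor:IM}, the true ground state is ordered throughout it, for every $K\ge2$.
\end{example}

\begin{example}[Lattices with unit couplings]\label{ex:lattices}
For the honeycomb lattice, Theorem \ref{th:trans} and \cite{DCS} give $h_c\ge\sqrt{2+\sqrt2}>1.847$. For the square lattice, Jensen's bound \cite{Jensen} gives $h_c>2.625$. The Monte Carlo estimates are about $2.13$ and $3.04$, respectively \cite{BD}. On the regular tree of degree $\Delta$ we get $\Delta-1\le h_c\le\Delta$, and the numerical value for $\Delta=3$ is about $2.23$ \cite{KRSZ}. Every infinite connected simple transitive graph of degree $\Delta$ has $\mu\ge\sqrt{\Delta-1}$ by \cite{GL}, and hence $h_c\ge\sqrt{\Delta-1}$.
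\end{example}

\appendix

\section{Proofs for finite systems}\label{app:finite}

\subsection{Proof of Theorem \ref{th:cavity}}
Write $m=m_z^\Lambda$. By \eqref{comm} and \eqref{split}, we have $[H_\Lambda,Y_z]=2X_zF_z-2h_zZ_z$. So \eqref{stat} gives
\begin{equation}\label{eom}
h_z\,m=\la X_zF_z\ra .
\end{equation}

We start with the upper bound. By \eqref{griffiths}, $\la X_zF_z\ra\le\la X_z\ra B_z$ and $B_z\ge0$. By \eqref{anti}, $\la X_z\ra\le\sqrt{1-m^2}$. Hence
\[
\frac{m}{\sqrt{1-m^2}}\le\frac{B_z}{h_z}.
\]
The increasing function $f$ is the inverse of $m\mapsto m/\sqrt{1-m^2}$, so $m\le f(B_z/h_z)$.

For the lower bound, let $h_z\to\infty$ with the other parameters fixed. By Lemma \ref{lem:limit}(i), the right-hand side of \eqref{eom} tends to $B_z^{\rm cav}$, which does not depend on $h_z$. Thus $m\to0$ and
\[
\frac{h_z\,m}{\sqrt{1-m^2}}\longrightarrow B_z^{\rm cav}.
\]
By Lemma \ref{lem:mon}, the left-hand side is non-increasing in $h_z$. It is therefore at least $B_z^{\rm cav}$ for every $h_z>0$, which means that $m\ge f(B_z^{\rm cav}/h_z)$. \qed

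\subsection{Proof of Corollary \ref{cor:rec}}
We claim that
\[
m_{\gamma_n}^{\Lambda\setminus\{\gamma_0,\dots,\gamma_{n-1}\}}\ge\widehat m(\gamma)
\]
for every walk $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Lambda$ starting at $z$. Suppose that this holds for all extensions $\gamma a$ in $\Lambda$, which is vacuous if there are none. Apply Theorem \ref{th:cavity} to the set $\Lambda\setminus\{\gamma_0,\dots,\gamma_{n-1}\}$ at the site $\gamma_n$. As $f$ is increasing, the claim follows for $\gamma$. Backward induction down to $n=0$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:chi}}
If $b\equiv0$, all magnetizations vanish by spin-flip symmetry. Take $b_x=s$ and $b_y=0$ for $y\ne x$. Divide the lower bound in \eqref{cavity} by $s$ and let $s\downarrow0$. Since $f'(0)=1$, we find
\[
h_x\chi_{xx}^\Lambda\ge1,\qquad
h_z\chi_{zx}^\Lambda\ge\sum_{a\in\Lambda\setminus z}J_{za}\,\chi_{ax}^{\Lambda\setminus z}\quad(z\ne x).
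\]
The right-hand side of \eqref{saw} satisfies the same relations with equality. The result follows by induction on $|\Lambda|$. \qed

\section{Proofs for Section \ref{ss:flows}}\label{app:walks}

\subsection{Proof of Lemma \ref{lem:flow}}
Write $\mu=\mu(J)$. For $N\ge1$ define a function $\kappa_N$ on walks from $o$ as follows. Put $\kappa_N(\gamma)=1$ if $|\gamma|\ge N$, and
\begin{equation}\label{kappa}
\kappa_N(\gamma)=\min\Big\{1,\ \mu^{-1}\sum_aJ_{\gamma_na}\,\kappa_N(\gamma a)\Big\}\qquad\text{if }|\gamma|=n<N .
\end{equation}

We first show that $q:=\kappa_N((o))$ equals $1$. Suppose that $q<1$. Let $\Pi$ be the set of walks on which $\kappa_N=1$ and on all of whose proper initial segments $\kappa_N<1$. The walks in $\Pi$ have lengths between $1$ and $N$, and unfolding \eqref{kappa} gives
\[
\sum_{\gamma\in\Pi}J(\gamma)\mu^{-|\gamma|}=q .
\]
Every walk of length $n\ge N$ has an initial segment in $\Pi$. By transitivity, $c_n\le\sum_{\gamma\in\Pi}J(\gamma)\,c_{n-|\gamma|}$. Hence $u_n=c_n\mu^{-n}$ satisfies
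\[
u_n\le q\max_{1\le j\le N}u_{n-j},\qquad n\ge N .
\]
This forces $u_n\to0$, which contradicts $u_n\ge1$.

The functions $\kappa_N$ decrease in $N$ to a limit $\kappa$ with $\kappa((o))=1$. By \textbf{[A]} and dominated convergence, $\kappa$ satisfies \eqref{kappa} for every walk. Define $\theta((o))=1$ and
\[
\theta(\gamma a)=\theta(\gamma)\,\frac{J_{\gamma_na}\,\kappa(\gamma a)}{\sum_{a'}J_{\gamma_na'}\,\kappa(\gamma a')},
\]
with $\theta(\gamma a)=0$ when $\theta(\gamma)=0$. The denominator is at least $\mu\kappa(\gamma)$. By induction it is positive whenever $\theta(\gamma)>0$, and
\[
\theta(\gamma)\le J(\gamma)\mu^{-|\gamma|}\kappa(\gamma)\le J(\gamma)\mu^{-|\gamma|}.
\]
So $\theta$ is the required unit flow. \qed

\subsection{Proof of Lemma \ref{lem:spread}}
We use the usual concatenation of bridges, with $\Z^d$ ordered lexicographically. Let $(W_i)$ be the random walk with $W_0=0$ and step distribution $p$. Then $c_n$ is the probability that $W_0,\dots,W_n$ are distinct. Consider the events
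\[
A=\{W_i>0\text{ for }1\le i\le k\},\qquad B=\{W_k>W_i\text{ for }0\le i<k\}.
\]
Reversing the order of the steps shows that $\p(A)=\p(B)$.

Conditioning on all steps but one gives $\p(W_i=W_j)\le\varepsilon$ for $i\ne j$. By symmetry, $\p(W_k>0)\ge(1-\varepsilon)/2$. If $W_k>0$, permute the $k$ steps cyclically so as to start at the last minimum of $W_0,\dots,W_{k-1}$. The resulting path lies in $A$. Therefore $\p(A)\ge(1-\varepsilon)/(2k)$.

Both $A$ and $B$ are increasing in the steps, so Harris's inequality gives $\p(A\cap B)\ge\p(A)\p(B)$. Let $\beta$ be the probability that $A\cap B$ occurs and $W_1,\dots,W_k$ are distinct. Since $\varepsilon\le1/8$ and $8\varepsilon k^4\le1$,
\[
\beta\ge\frac{(1-\varepsilon)^2}{4k^2}-\frac{k^2\varepsilon}2\ge\frac{49}{256k^2}-\frac1{16k^2}\ge\frac1{8k^2}.
\]
Suppose that this event occurs for each of $n$ consecutive blocks of $k$ steps. The blocks then occupy the disjoint intervals $(W_{jk},W_{(j+1)k}]$ of the lexicographic order, all lying above $W_0$. So $W_0,\dots,W_{nk}$ are distinct. Hence $c_{nk}\ge\beta^n$, and $\mu(J)\ge(8k^2)^{-1/k}$. \qed

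\end{document}
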